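\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Geometric T-Duality via Markings of Gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\taaa}{\mathfrak{t}}
\newcommand{\kaaa}{\mathfrak{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\hG}{\hat{\mathcal{G}}}
\newcommand{\bG}{\bar{\mathcal{G}}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
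\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\Triv}{\mathrm{Triv}}

\begin{document}
\maketitle

\begin{abstract}
We study $T$-duality of torus bundles with a metric and a gerbe with connection. Bunke and Nikolaus construct a canonical topological $T$-dual if the bundle is principal and the connection is trivial along the fibres. We remove both hypotheses and equip the dual with a canonical metric and connection. The only choice involved is discrete, and it can be made whenever the topological obstruction to $T$-duality vanishes. For invariant data we obtain existence and uniqueness of duals obeying the Buscher rules, so that $T$-duality becomes an involution. We then compute the duals of all bi-invariant geometries on compact semisimple Lie groups. We decide when the Langlands dual group occurs, describe its multiplication in terms of trivializations, and list all dual pairs of simple groups.
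\end{abstract}

\tableofcontents

\section{Introduction}

$T$-duality relates a torus bundle carrying a gerbe to a bundle of dual tori carrying another gerbe. Bunke and Nikolaus \cite{BN} showed that a geometry on the gerbe, i.e.\ a connection with curving, can turn this relation into a construction. Their construction applies to special geometries, and its output is a topological object. In this paper we extend it to all geometries and lift its output to a geometric object.

\bigskip

We first recall the background. A topological $T$-duality triple consists of principal torus bundles $E$ and $\hat E$ over a base $B$, a gerbe on each of them, and an isomorphism of the two gerbes over $E\times_B\hat E$ which is given by the Poincar\'e bundle on the fibres. A gerbe on $E$ extends to a triple if and only if its class lies in the second step $F^2H^3(E;\Z)$ of the Leray--Serre filtration, and the extension is in general not unique \cite{BRS}, \cite{MR1}. Affine torus bundles are treated in \cite{Bar}. There are also descriptions by Pontrjagin duality \cite{BSST}, \cite{Dae} and by principal $2$-bundles \cite{NW}.

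The main result of \cite{BN} is as follows. If the curvature of a geometric gerbe vanishes on the fibres, then the geometry reduces the band to the sheaf of fibrewise constant functions \cite[Theorem 5.2]{BN}. If moreover this reduction is fibrewise trivializable and $E$ is principal, then its fibrewise trivializations form a $T$-dual \cite[Theorem 6.2]{BN}. These hypotheses force the holonomy of the gerbe along the fibres to vanish. They already fail for the basic gerbe on $SU(3)$ with its bi-invariant geometry \cite[Section 7]{BN}.

In string theory $T$-duality also transforms metrics and curvings, by the Buscher rules \cite{Bus}. Global versions were given for differential forms in \cite{CG}, for sigma models in \cite{BHM}, and for connections in \cite{KV}, \cite{KiS}. The work closest to ours is \cite{Wal}. There Waldorf defines a geometric $T$-duality relation and proves that every topological triple admits \emph{some} metrics and connections satisfying it. Our question is different: we prescribe the geometry on one side and ask for all of its duals.

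\bigskip

The answer is given in terms of \emph{markings}, introduced in Section \ref{smark}. A marking is a continuous choice of an isomorphism class of topological trivializations of the gerbe on each fibre. Markings exist precisely for classes in $F^2H^3(E;\Z)$.

In Section \ref{sinv} we assume that the metric and the curvature are invariant. Theorem \ref{unique} states that every marking belongs to exactly one geometric dual, up to a contractible space of isomorphisms. Hence $T$-duality is an involution of marked invariant backgrounds.

Our main result is Theorem \ref{main}. It assigns a canonical geometric dual to every marked geometric gerbe on every smooth torus bundle with a metric. There is no condition on curvature or holonomy and no torus action, and the base may be any stack. Under the hypotheses of \cite{BN} we recover the dual constructed there. The double dual is the original exactly for invariant data, and no natural geometry on the dual bundle can do better.

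\bigskip

In Section \ref{slie} we compute all duals of the bundle $K\to K/T$ for a compact semisimple group $K$ with bi-invariant geometry. This removes the restriction in \cite[Theorem 7.1]{BN}. That Wess--Zumino--Witten models of simply connected groups are dual to their own orbifolds is known in physics \cite{Gab}.

Langlands duality was related to $T$-duality in \cite{DvE} for differential forms and in \cite[Theorem 8.5]{BN} topologically, see also \cite{MR2}. In Section \ref{slang} we obtain a duality of metrics and connections, and we show that for this statement the exclusion of the types $B_n$, $C_n$ with $n\ge3$ is necessary. We also answer the question, raised at the end of \cite[Section 8]{BN}, of how to see the multiplication of the Langlands dual group from $K$. In Section \ref{ssimple} we list all dual pairs of simple groups. They occur only up to level four.

Finally, one might expect that the Buscher rules together with the Poincar\'e condition force the fibres to be flat. In Section \ref{scurved} we disprove this by an example built from elliptic functions.

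\section{Classification of markings}\label{smark}

A geometric gerbe is an $S^1$-gerbe with a geometry as in \cite[Section 3]{BN}, or equivalently a bundle gerbe with connection. We use the following standard properties, see \cite{Bry}, \cite{ChS}, \cite{NS} and \cite[Section 2.1]{Wal}.

\begin{fact}\label{facts}
\begin{enumerate}
\item Geometric gerbes form a stack of Picard $2$-groupoids on manifolds.
\item A two-form $\beta$ defines a geometric gerbe $\cI_\beta$ with curvature $d\beta$. Every trivialization of the gerbe underlying $\cG$ refines to an isomorphism $\cG\to\cI_\beta$ for some $\beta$. The isomorphisms $\cI_\beta\to\cI_{\beta'}$ form the groupoid of circle bundles with connection of curvature $\beta'-\beta$.
\item Holonomy identifies the isomorphism classes of geometric gerbes on $M$ of curvature $\lambda$ with the homomorphisms $h:Z_2(M)\to S^1$ satisfying $h(\partial c)=\int_c\lambda$. The $2$-groupoid of flat gerbes has homotopy groups $\pi_i=H^{2-i}(M;\R/\Z)$.
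\end{enumerate}
\end{fact}

A \emph{torus bundle} is any smooth fibre bundle $\pi:E\to B$ whose fibres are diffeomorphic to $(S^1)^n$. Let $\Lambda$ be the local system $H_1(E_x;\Z)$, and put
$$\taaa:=\Lambda\otimes\R\ ,\qquad T:=\taaa/\Lambda\ ,\qquad \hat T:=\taaa^*/\Lambda^*\ .$$
The bundle is \emph{affine} if it is a $T$-torsor. In this case a tensor on $E$ is \emph{invariant} if it is preserved by the locally constant local sections of $T$. Over a ball in $B$ averaging acts trivially on cohomology. Hence a form with invariant differential differs there from its average by an exact form.

A \emph{metric} on $E$ is a symmetric two-tensor which is positive definite on the fibres. This notion includes Riemannian metrics and is stable under all base changes.

\begin{ddd}
A background $\cX=(E,g,\cG)$ over $B$ is a torus bundle with a metric and a geometric gerbe. We denote the curvature by $\lambda$. The background is invariant if $E$ is affine and $g$ and $\lambda$ are invariant. A marking of $\cX$ is a global section of the sheaf on $B$ associated to
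$$U\mapsto\{\text{trivializations of the gerbe underlying $\cG_{|E_U}$}\}/\cong\ .$$
\end{ddd}

We work over manifolds $B$. A background over a stack is a morphism from this stack to the stack of backgrounds. Therefore all constructions which commute with base change apply to arbitrary stacks.

The first part of the next lemma is a form of the obstruction theory in \cite{BRS}, \cite{MR1}.

\begin{lem}\label{marks}
\begin{enumerate}
\item A marking exists if and only if the class of $\cG$ lies in $F^2H^3(E;\Z)$. The markings then form a torsor over $H^0(B;\bigwedge^2\Lambda^*)$.
\item For an invariant background, markings correspond to smooth sections $b$ of $\bigwedge^2\taaa^*$ such that $\cG_{|E_x}\cong\cI_{b(x)}$ for all $x\in B$. Over a ball there is then an isomorphism $\cG\cong\cI_\beta$ with $\beta$ invariant and $\beta_{|\taaa}=b$.
\end{enumerate}
\end{lem}
\begin{proof}
Over a ball $U$ the set of classes of trivializations is empty or a torsor over $H^2(E_U;\Z)=\bigwedge^2\Lambda^*$. So the sheaf in question is locally constant. It has a section if and only if it has one over the one-skeleton of a triangulation. A neighbourhood of this skeleton is covered by balls with contractible overlaps and without triple overlaps. Hence such a section exists if and only if the gerbe is trivial over the one-skeleton. This is the definition of $F^2$.

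In the invariant case we refine a trivialization over $U$ to an isomorphism $\cG\cong\cI_\beta$. Since $d\beta=\lambda$ is invariant, we can replace $\beta$ by its average. Put $b:=\beta_{|\taaa}$. Changing the trivialization by a circle bundle changes $b$ by its Chern class. By Fact \ref{facts} the sections $b$ over $U$ as in the statement also form a torsor over $\bigwedge^2\Lambda^*$, and they exist only if the gerbe is trivial over $U$. So we have an isomorphism of sheaves.
\end{proof}

In other words, a marking of an invariant background is a logarithm of the holonomy along the fibres.

\section{Geometry on $T$-duality triples}\label{sinv}

Let $\cX=(E,g,\cG)$ be an invariant background. The aim of this section is to determine all of its duals. For a $\hat T$-torsor $\hat E$ we let $p$ and $\hat p$ be the projections of $E\times_B\hat E$.

\begin{ddd}\label{dual}
A dual of $\cX$ consists of an invariant background $(\hat E,\hat g,\hG)$ on a $\hat T$-torsor, a two-form $\rho$ on $E\times_B\hat E$, and an isomorphism
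$$\cD:p^*\cG\to\hat p^*\hG\otimes\cI_\rho\ .$$
We require:
\begin{enumerate}
\item[(D1)] $\rho$ is invariant, and $\rho(X,\xi)=\xi(X)$ for $X\in\taaa$ and $\xi\in\taaa^*$.
\item[(D2)] The bilinear form $S:=p^*g-\hat p^*\hat g+\rho$ has rank $n$ everywhere.
\end{enumerate}
\end{ddd}

This lifts the notion of \cite{CG} to gerbes, following \cite{Wal}. In contrast to \cite{Wal}, the form $\rho$ is not prescribed by the two metrics.

A morphism of duals consists of an isomorphism of torsors $f:\hat E\to\hat E'$ preserving $\hat g$ and $\rho$, an isomorphism $\cM:\hG\to f^*\hG'$, and a $2$-isomorphism $\nu:\hat p^*\cM\circ\cD\Rightarrow(1\times f)^*\cD'$. Between morphisms with the same $f$, the $2$-morphisms are the $2$-isomorphisms of the $\cM$'s compatible with the $\nu$'s.

Restricting $\cD$ to a fibre of $\hat p$ shows that $b:=\rho_{|\taaa}$ is a marking of $\cX$. The definition is symmetric: exchanging the two sides replaces $\rho$ and $S$ by their negatives. In particular the dual is marked by $\hat b:=-\rho_{|\taaa^*}$.

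Let $\cP$ be the Poincar\'e bundle on $T\times\hat T$, with curvature $\Omega:=\sum_i d\theta^i\wedge d\hat\theta_i$. The map $\xi\mapsto\cP_{|T\times\{\xi\}}$ identifies $\hat T$ with the group of classes of flat circle bundles on $T$.

\begin{lem}\label{buscher}
Let $E=U\times T$, $\hat E=U\times\hat T$ and $\rho=\Omega+\beta-\hat\beta$, with invariant two-forms $\beta$ on $E$ and $\hat\beta$ on $\hat E$. Write $e:=g+\beta$ and $\hat e:=\hat g+\hat\beta$ in blocks, with index $0$ for the base and $1$ for the fibre. Then (D2) is equivalent to the Buscher rules
\begin{equation}\label{rules}
\hat e_{11}=e_{11}^{-1},\quad \hat e_{10}=e_{11}^{-1}e_{10},\quad \hat e_{01}=-e_{01}e_{11}^{-1},\quad \hat e_{00}=e_{00}-e_{01}e_{11}^{-1}e_{10}\ .
\end{equation}
The tensor $\hat g$ defined by these rules is a metric, and it is Riemannian if $g$ is.
\end{lem}
\begin{proof}
On $TU\oplus\taaa\oplus\taaa^*$ we have
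$$S=\begin{pmatrix}e_{00}-\hat e_{00}&e_{01}&-\hat e_{01}\\ e_{10}&e_{11}&1\\ -\hat e_{10}&-1&-\hat e_{11}\end{pmatrix}.$$
The block $e_{11}$ is invertible because its symmetric part is positive. So the rank is $n$ if and only if the Schur complement of $e_{11}$ vanishes, which is \eqref{rules}. In this case the left kernel of $S$ has codimension $n$ and meets both $\taaa$ and $\taaa^*$ trivially. It is therefore the graph of an isomorphism $TE\to T\hat E$ over $TU$. This isomorphism takes $g$ to $\hat g$, since $S(v,v)=0$ on the kernel.
\end{proof}

\begin{theorem}\label{unique}
For every invariant background and every marking $b$, the $2$-groupoid of duals with $\rho_{|\taaa}=b$ is contractible. Consequently, passing to the dual defines a self-equivalence $\DD$ of the stack of marked invariant backgrounds, and $\DD\circ\DD\cong\mathrm{id}$.
\end{theorem}
\begin{proof}
These $2$-groupoids, formed over the open subsets of $B$, constitute a stack. So it suffices to treat a ball $U$. We can assume that $E=U\times T$ and $\cG=\cI_\beta$ as in Lemma \ref{marks}.

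Define $\hat g$ and $\hat\beta$ on $U\times\hat T$ by \eqref{rules}, and put $\hG:=\cI_{\hat\beta}$, $\rho:=\Omega+\beta-\hat\beta$ and $\cD:=\cP$. This is a dual, which we call the standard one.

Next consider any dual with marking $b$. We trivialize $\hat E$ and choose $\hG\cong\cI_{\hat\beta}$ with $\hat\beta$ invariant and $\hat\beta_{|\taaa^*}=\hat b$. Then $\cD$ becomes a circle bundle with invariant curvature $\rho+\hat\beta-\beta$. This form restricts to $\Omega$ on $T\times\hat T$. Since $H^2(U\times T\times\hat T;\Z)$ is torsion-free, we get $\cD\cong\cP\otimes L_\alpha$, where $L_\alpha$ is the trivial bundle with connection form $\alpha$. As $d\alpha$ is invariant, we can take $\alpha$ invariant. Thus
$$\alpha=\langle h,d\theta\rangle+\hat p^*\hat\alpha$$
with $h:U\to\taaa^*$ and an invariant one-form $\hat\alpha$ on $\hat E$.

Let $f$ be the translation of $\hat E$ by $h$. Parallel transport along the vertical vector field $h$ gives $(1\times f)^*\cP\cong\cP\otimes L_{\iota_h\Omega}$, and $\iota_h\Omega=-\langle h,d\theta\rangle$. So changing the trivialization of $\hat E$ by $f$ removes the first summand of $\alpha$. Changing the trivialization of $\hG$ removes the second. Now $\cD\cong\cP$, and hence $\rho=\Omega+\beta-\hat\beta$ for the new invariant form $\hat\beta$. By Lemma \ref{buscher} the dual is the standard one.

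Finally let $(f,\cM,\nu)$ be an automorphism of the standard dual. Then $f$ is the translation by a map $h:U\to\hat T$, and $\nu$ is a parallel isomorphism $\hat p^*\cM\otimes\cP\to(1\times f)^*\cP$. Restriction to $\{x\}\times T\times\{0\}$ gives $h(x)=0$. Hence $\nu$ is a parallel trivialization of $\hat p^*\cM$. The fibres of $\hat p$ are connected, so $\nu$ comes from a unique parallel trivialization of $\cM$. This says that there is exactly one $2$-morphism from $(f,\cM,\nu)$ to the identity, and contractibility follows.

Duals can be pulled back along maps of the base. We have shown that the stack of backgrounds equipped with a dual projects by an equivalence to the stack of marked invariant backgrounds. The involution exchanging the two sides induces $\DD$.
\end{proof}

\begin{kor}
Let $\cX$ be an invariant background on a principal torus bundle. Every topological $T$-duality triple extending its underlying bundle and gerbe underlies a dual of $\cX$.
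\end{kor}
\begin{proof}
By \cite[Proposition 4.3.5]{Wal} the triple refines to an isomorphism $p^*\cG_0\to\hat p^*\hG_0\otimes\cI_{\rho_0}$ for some geometries, where $\rho_0$ satisfies (D1). Both curvatures are invariant since $d\rho_0$ is. By averaging, $\cG\cong\cG_0\otimes\cI_\beta$ with $\beta$ invariant. The Schur complement of $p^*(g+\beta)+\rho_0$ with respect to $\taaa$ descends to an invariant bilinear form $\hat g+\hat\beta$ on $\hat E$. As in Lemma \ref{buscher}, the metric $\hat g$, the gerbe $\hG_0\otimes\cI_{\hat\beta}$ and the form $\rho_0+p^*\beta-\hat p^*\hat\beta$ give a dual.
\end{proof}

\section{Canonical duals for arbitrary geometries}\label{sgen}

We now drop all symmetry assumptions. Recall that the sections of the reduction $H^\flat$ of \cite[Theorem 5.2]{BN} are the isomorphisms $\cG\to\cI_\gamma$ such that $\gamma$ vanishes on the fibres. Its morphisms are the isomorphisms of trivializations which are parallel along the fibres. It is fibrewise trivializable if it has sections locally over $B$.

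\begin{theorem}\label{main}
The construction $\DD$ extends to all marked backgrounds $\cX=(E,g,\cG)$, compatibly with isomorphisms and base change. The marked invariant background $\DD(\cX)=(\hat E,\hat g,\hG)$ has the following properties.
\begin{enumerate}
\item There is a natural isomorphism $p^*\cG\to\hat p^*\hG\otimes\cI_\rho$ for a natural two-form $\rho$. Locally over $B$ it is given by the Poincar\'e bundle.
\item The geometry, the marking and the fibre metric determine a fibrewise trivializable reduction. Its stack of fibrewise trivializations is the gerbe underlying $\hG$.
\item Under the hypotheses of \cite[Theorems 5.2 and 6.2]{BN} there is a canonical marking for which this reduction is $H^\flat$, whatever the metric. So the dual constructed there underlies $\DD(\cX)$.
\item We have $\DD(\DD(\cX))\cong\cX$ if and only if $\cX$ is invariant.
\item Every tensor field on $\hat E$ which is assigned to $\cX$ compatibly with isomorphisms and restriction to open subsets of $B$ is invariant.
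\end{enumerate}
\end{theorem}

By the last assertion, no natural choice of geometry on $\hat E$ gives an involution on a larger class of backgrounds.

\begin{proof}
We first pass to the fibrewise Albanese torus.

\begin{lem}\label{alb}
A background $\cX$ naturally determines an invariant background $\Alb(\cX)=(\bar E,\bar g,\bG)$, a fibrewise homotopy equivalence $a:E\to\bar E$, a two-form $\eta$ on $E$, and an isomorphism
$$\cG\cong a^*\bG\otimes\cI_\eta\ .$$
If $\lambda$ vanishes on the fibres, then so does $\eta$. If $\cX$ is invariant, then $\eta=0$ and $a$ identifies $\cX$ with $\Alb(\cX)$.
\end{lem}
\begin{proof}
The group of harmonic maps $E_x\to S^1$ is an extension of $\Lambda_x^*$ by the constants. Let $\bar E_x$ be the set of its characters which are the identity on the constants. This is a $T_x$-torsor, and evaluation defines $a:E_x\to\bar E_x$. The spaces of fibrewise harmonic forms have constant dimension, so they and the Green operators depend smoothly on $x$. Therefore $\bar E$ is a smooth affine bundle and $a$ is smooth. It induces an isomorphism on the fundamental groups of the fibres. Hence it is a homotopy equivalence, both fibrewise and globally.

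We define $\bar g$ by taking means with respect to the normalized volume of $E_x$. The mean inner product of harmonic one-forms gives a metric on $\taaa_x^*$, and thus on $\taaa_x$. For $Y\in T_xB$ let $Y^h$ be its lift along $E_x$ which is $g$-orthogonal to the fibre. We regard $da(Y^h)$ as a function on $E_x$ with values in the invariant lifts of $Y$ along $\bar E_x$. Its mean is declared to be $\bar g$-orthogonal to the fibre, with $\bar g$-square equal to the mean of $g(Y^h,Y^h)$. If $g$ is invariant, then harmonic forms are invariant, and $a$ is an affine isometry.

We now decompose $\lambda$. Consider the Leray--Serre filtration $F^j$ of the de Rham complex. Its graded pieces consist of $j$-forms on $B$ with values in fibrewise forms, with the fibrewise differential $d_0$. On these pieces $a^*$ maps the invariant forms on $\bar E$ isomorphically onto a complement of the $d_0$-exact forms in the $d_0$-closed forms.

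Starting from $\mu_0=0$ and $\eta_0=0$, suppose that $\mu_j$ is invariant and that
$$r_j:=\lambda-a^*\mu_j-d\eta_j\in F^j\ .$$
Then $a^*d\mu_j=-dr_j\in F^j$. Injectivity on the graded pieces gives $d\mu_j\in F^j$. The element $d_0[r_j]=-a^*[d\mu_j]$ of $F^j/F^{j+1}$ is $d_0$-exact and lies in the complement, so it vanishes. Hence
$$[r_j]=a^*\mu'+d_0\eta'$$
for a unique invariant $\mu'$ and a unique fibrewise coexact $\eta'$. We extend these to forms in $F^j$ using the horizontal distributions of $\bar g$ and $g$, and add them to $\mu_j$ and $\eta_j$. Then $r_{j+1}\in F^{j+1}$.

After four steps we have $\lambda=a^*\mu+d\eta$, and $d\mu=0$ by injectivity. Only the step $j=0$ contributes to the restriction of $\eta$ to the fibres, and this step is trivial if $\lambda\in F^1$. For an invariant background all the forms $\eta'$ vanish.

Since $a$ is a homotopy equivalence, $\mu$ has integral periods, and $a^*$ is an equivalence on flat gerbes by Fact \ref{facts}. So the pairs of a geometric gerbe $\bG$ of curvature $\mu$ and an isomorphism $\cG\cong a^*\bG\otimes\cI_\eta$ form a contractible $2$-groupoid. Every step above commutes with base change.
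\end{proof}

The map $a$ identifies the markings of $\cX$ with those of $\Alb(\cX)$. We let $b$ correspond to the given marking and define
$$\DD(\cX):=\DD(\Alb(\cX))\ .$$
Assertion 1 follows by pulling $\cD$ back along $a\times 1$. Assertion 4 follows from $\DD(\DD(\cX))\cong\Alb(\cX)$.

Let $\zeta$ be the restriction of $a^*b+\eta$ to the fibres. It depends on $g$ only through the fibre metric. The reduction in Assertion 2 has as sections the isomorphisms $\cG\to\cI_\gamma$ such that $\gamma$ restricts to $\zeta$ on the fibres, with fibrewise parallel isomorphisms as morphisms. It is the reduction $H^\flat$ of $\cG\otimes\cI_{-\tilde\zeta}$ for any extension $\tilde\zeta$ of $\zeta$. It has sections locally over $B$ by Lemma \ref{marks}. Let $\Triv$ be the stack which assigns to $M\to B$ the groupoid of such sections over $M\times_BE$.

A map $\sigma:M\to\hat E$ and a trivialization of $\sigma^*\hG$ give an object of $\Triv(M)$, by composition with the isomorphism in Assertion 1. The connection on the trivialization is irrelevant, since one-forms from $M$ vanish on the fibres. We claim that this morphism of stacks is an equivalence. In the standard local model it is the functor
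$$(\sigma:M\to\hat T,\ L\to M)\longmapsto(a\times\sigma)^*\cP\otimes\pi^*L$$
to fibrewise flat circle bundles on $M\times_BE$. Such a bundle determines $\sigma$ by its holonomy along the fibres. After division by $(a\times\sigma)^*\cP$, it is canonically the pull-back of its bundle $L$ of fibrewise parallel sections. This gives an inverse and proves Assertion 2.

Under the hypotheses of Assertion 3 the gerbe $\cG$ is isomorphic to $\cI_0$ on each fibre, and $\eta$ vanishes on the fibres. So $b=0$ is a marking, and for it $\zeta=0$.

By Assertion 2 we have
\begin{equation}\label{points}
\hat E_x=\{\text{isomorphisms }\cG_{|E_x}\to\cI_{\zeta_x}\}/\cong\ .
\end{equation}
Over a ball $U$, every flat circle bundle on $E_U$ is an automorphism of $\cX_{|U}$. It preserves the marking, and it acts on \eqref{points} by a constant translation. All constant translations arise in this way, which proves Assertion 5.
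\end{proof}

\begin{rem}
For a principal bundle, a fixed inner product on $\taaa$ provides a fibre metric. So the topological dual $\Triv$ is also defined over stacks on which no metric exists globally.
\end{rem}

\section{Bi-invariant geometry on compact Lie groups}\label{slie}

In this section we compute the duals of a family of examples. Let $K$ be a compact connected semisimple Lie group with maximal torus $T=\taaa/\Lambda$. We consider the principal bundle $K\to B:=K/T$. Let $R\subset\Lambda^*$ and $R^\vee\subset\Lambda$ be the roots and coroots, and $Q^\vee\subseteq\Lambda\subseteq P^\vee$ the coroot and coweight lattices. The universal covering $G$ of $K$ has maximal torus $\tilde T=\taaa/Q^\vee$ and centre $P^\vee/Q^\vee$.

We call a background on $K$ \emph{bi-invariant} if $g$ is a bi-invariant Riemannian metric and $\lambda$ is bi-invariant. Then
$$\lambda(X,Y,Z)=s([X,Y],Z)$$
for a unique invariant symmetric form $s$ on $\kaaa$. Since $\iota_X\iota_Y\lambda=0$ for $X,Y\in\taaa$, the holonomy along the fibres is constant on $B$. So the markings are the constants $b\in\bigwedge^2\taaa^*$ with $\cG_{|T}\cong\cI_b$. They always exist, because $\cG_{|T}$ is flat. We put
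$$u:=s_{|\taaa}+b\ .$$
The next statement is a marked version of the known classification of gerbes on $K$, compare \cite{GR} and \cite[Section 8]{BN}.

\begin{prop}\label{gerbes}
A pair $(s,b)$ comes from a marked geometric gerbe if and only if $u(Q^\vee,\Lambda)\subseteq\Z$. This gerbe is unique up to isomorphism.
\end{prop}
\begin{proof}
Let $A$ be the $\taaa$-component of the left-invariant Maurer--Cartan form. It is a connection on $K\to B$, with curvature $F(Y,Z)=-A([Y,Z])$. Thus
\begin{equation}\label{contr}
\iota_X\lambda=-s(F,X)\ ,\qquad X\in\taaa\ .
\end{equation}
The space $B$ has one $0$-cell and only even-dimensional cells. Hence $H_2(K,T)=H_2(B)$, and $H_3(K,T)$ is a quotient of $H_2(B)\otimes H_1(T)$. The boundary map identifies $H_2(B)=\pi_2(B)$ with $Q^\vee\subseteq H_1(T)$. In particular $H_2(T)\to H_2(K)$ is onto, so the holonomy is determined by $\lambda$ and $b$.

By Fact \ref{facts} the gerbe exists if and only if $\int_c\lambda-\int_{\partial c}b$ is an integer for all $c\in H_3(K,T)$. This group is generated by the maps
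$$c:D^2\times S^1\to K\ ,\qquad (z,t)\mapsto\sigma(z)\exp(tX)\ ,$$
where $X\in\Lambda$ and the disc $\sigma$ bounds the loop $t\mapsto\exp(tY)$ with $Y\in Q^\vee$. By \eqref{contr} and Stokes' theorem the period is $-s(Y,X)-b(Y,X)=-u(Y,X)$.
\end{proof}

In particular $Y\mapsto u(Y,\cdot)$ induces a homomorphism $\tilde T\to\hat T$. Let $\Gamma$ be its kernel.

We say that the dual \emph{is the group} $K'$ if $K'$ is a compact connected Lie group with maximal torus $\hat T$, and there is a $\hat T$-equivariant diffeomorphism $\hat E\cong K'$ under which $\hat g$ is bi-invariant.

Let $\cA$ be the group of pairs of a left translation $\ell$ of $K$ and a class of isomorphisms $\cG\to\ell^*\cG$. It acts on the set \eqref{points} by transport of trivializations. In the following we write forms on $\taaa$ as matrices in a $g$-orthonormal basis.

\begin{theorem}\label{groups}
Consider any marked bi-invariant background on $K$.
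\begin{enumerate}
\item The dual bundle is $\hat E\cong G\times_{\tilde T}\hat T$.
\item The dual is a group if and only if $s^2=1$, $sb=bs$, and $\Gamma$ is central in $G$. This group is $G/\Gamma$. Its metric and curvature agree with $g$ and $\lambda$ after pull-back to $G$.
\item In this case choose as unit any trivialization $\tau_0:\cG_{|T}\to\cI_b$. The commutator subgroup $[\cA,\cA]$ acts transitively on $\hat E$, and the multiplication is
\begin{equation}\label{law}
\tau\cdot\tau'=\phi(\tau')\qquad\text{for any $\phi\in[\cA,\cA]$ with $\phi(\tau_0)=\tau$.}
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
Define a $\taaa^*$-valued one-form $\hat A$ on $K\times_B\hat E$ by
$$\langle\hat A,X\rangle:=\iota_X\rho-b(X,A)\ ,\qquad X\in\taaa\ .$$
By (D1) it descends to a connection on $\hat E$. We have $d\iota_X\rho=-\iota_Xd\rho=-\iota_X\lambda$, so \eqref{contr} gives $d\hat A=u(F,\cdot)$. As $B$ is simply connected, a torus bundle with connection is determined by its curvature. This proves Assertion 1. The natural map $q:G\to\hat E$ satisfies $q^*\hat A=u^tA$. We can arrange that $q(1)$ is any given point over the base point of $B$. Its stabilizer in $G$ is $\Gamma$.

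By the definition of $\hat A$ we can write
$$\rho=A^tbA+A^t\hat A-\hat A^tA+\gamma$$
with a two-form $\gamma$ on $\hat E$. Moreover $g=g_B+A^tA$ for a metric $g_B$ on $B$. Condition (D2) says that $\hat g-\gamma=g_B+\hat A^t(1+b)^{-1}\hat A$, i.e.
\begin{equation}\label{dualmetric}
\hat g=g_B+\hat A^t(1-b^2)^{-1}\hat A\ ,\qquad\gamma=\hat A^tb(1-b^2)^{-1}\hat A\ .
\end{equation}
The tensor $q^*\hat g$ agrees with $g$ on the root spaces. So it is bi-invariant if and only if it equals $g$. This means $u^tu=1-b^2$, or
$$s^2+sb-bs=1\ .$$
If we diagonalize $s$, then $sb-bs$ has zero diagonal. The condition is therefore equivalent to $s^2=1$ and $sb=bs$.

If it holds, then $u$ is invertible and $\hat E=G/\Gamma$. The pull-back of $\rho$ along $G\to K\times_B\hat E$ is then $A^t(b-2b+b)A=0$, so the two curvatures agree on $G$. If in addition $\Gamma$ is central, then the dual is the group $G/\Gamma$.

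Conversely, suppose that the dual is a group $K'$. After a left translation we can assume $q(1)=1$. By \eqref{dualmetric} the group $G$ acts on $K'$ by $\hat T$-equivariant isometries. The Killing fields of a bi-invariant metric on a compact group are the sums of infinitesimal left and right translations. For a field commuting with $\hat T$, the right translation lies in $\hat T$. Since $\kaaa=[\kaaa,\kaaa]$, the group $G$ acts by left translations, so $q$ is a homomorphism. Its kernel acts trivially on $B$ and is therefore finite. As the dimensions agree, $q$ is a covering. Hence $\Gamma$ is central and $q^*\hat g$ is bi-invariant. This proves Assertion 2.

By the uniqueness in Proposition \ref{gerbes}, every left translation occurs in $\cA$. By the naturality of $\DD$, an element of $\cA$ acts on $\hat E$ by a $\hat T$-equivariant map which preserves $\hat A$. Such a map differs from the action of a corresponding element of $G$ by a constant in $\hat T$. These constants cancel in commutators, and $G=[G,G]$. Therefore $[\cA,\cA]$ and $G$ have the same image in the diffeomorphism group of $\hat E$. If $\hat E=G/\Gamma$ is a group, this image is the group of left translations, which gives \eqref{law}.
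\end{proof}

\section{Geometric $T$-duality and Langlands duality}\label{slang}

The Langlands dual $K^L$ is the compact connected group with maximal torus $\hat T$, roots $R^\vee$ and coroots $R$. When we say that the dual is $K^L$, we refer to this embedding of $\hat T$.

On a simple factor let $(\ ,\ )$ be the invariant inner product for which the short coroots have norm $2$. We use it to identify $\taaa^*$ with $\taaa$. The \emph{level} $k$ is defined by $s=\frac k2(\ ,\ )$. It is an integer by Proposition \ref{gerbes}.

\begin{theorem}\label{lang}
There is a marked bi-invariant background on $K$ whose dual is the group $K^L$ if and only if $K$ has no simple factor of type $B_n$ or $C_n$ with $n\ge3$. One can take level $2$ on the simply laced factors and level $1$ on the factors $B_2$, $G_2$, $F_4$. The multiplication of $K^L$ is given by \eqref{law}.
\end{theorem}
\begin{proof}
Suppose that the dual is $K^L$. Then $q:G\to K^L$ is a covering homomorphism which induces $Y\mapsto u(Y,\cdot)$ on $\taaa$. So this map takes $R^\vee$ onto $R$, and it permutes the irreducible components. On each simple factor $s=\pm g$, and therefore $u(Y,Y)=s(Y,Y)\neq0$ for every coroot $Y$. Hence each component of $R^\vee$ is mapped to the roots of the same factor. Every factor thus has a self-dual root system, which excludes $B_n$ and $C_n$ for $n\ge3$.

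For the converse we need, on each factor, a linear map $U$ with $U(R^\vee)=R$ and $U+U^t=k>0$. In the simply laced case we take $U=1$. For $B_2$, $G_2$ and $F_4$ we identify $\taaa$, up to scale, with $\mathbb C$, $\mathbb C$ and $\mathbb H$. We do this so that the set $\Sigma$ of short roots consists of the fourth roots of unity, the sixth roots of unity and the Hurwitz units, respectively. Let $c$ be left multiplication by $i$, $e^{2\pi i/3}$ and $i$, respectively. Then
$$R=\Sigma\cup(1-c)\Sigma\ ,\qquad R^\vee=(1-c)\Sigma\cup(1-c)^2\Sigma\ .$$
We take $U:=(1-c)^{-1}$, which satisfies $U+U^t=1$.

Now put $u(Y,X):=(UY,X)$ and $g:=s$. Roots are integral on $\Lambda$, so Proposition \ref{gerbes} provides a marked gerbe. The map $U$ extends to an isomorphism of Lie algebras. It therefore integrates to a covering $G\to K^L$ with kernel $\Gamma$, and Theorem \ref{groups} applies.
\end{proof}

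\begin{rem}
In the simply laced case $b=0$. So \eqref{law} is a multiplication on the very moduli space considered in \cite{BN}. For $B_2$, $G_2$ and $F_4$ a non-zero $b$ is unavoidable, because no scalar maps $R^\vee$ onto $R$.
\end{rem}

\section{Dual pairs of simple groups}\label{ssimple}

We now assume that $\kaaa$ is simple and determine all cases in which the dual is a group. Replacing $u$ by $-u$, we can assume $k>0$.

\begin{theorem}\label{list}
A group $K'$ is the dual of a marked bi-invariant background of level $k>0$ on $K$ if and only if the unordered pair $\{K,K'\}$ appears in the following table.
\begin{center}\normalfont
\begin{tabular}{c|l}
$k$&$\{K,K'\}$\\ \hline
$4$&$\{SO(3),SO(3)\}$\\ \hline
$3$&$\{PSU(3),PSU(3)\}$\\ \hline
$2$&$\{K,K^L\}$ for simply laced $K$;\\
&$\{SO(2n+1),SO(2n+1)\}$ for $n\ge2$;\quad $\{PSO(8),PSO(8)\}$\\ \hline
$1$&$\{K,K\}$ for simply connected $K$;\quad $\{Spin(m),SO(m)\}$ for $m\ge5$;\\
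&$\{SU(m)/\Z_d,SU(m)/\Z_{d'}\}$ with $dd'=m/\gcd(m,2)$;\\
&$\{Spin(8),PSO(8)\}$;\quad $\{SO(8),SO(8)\}$;\quad $\{PSp(4),PSp(4)\}$;\\
&$\{Ss(16),Ss(16)\}$;\quad $\{Ss(16),PSO(16)\}$;\quad $\{E_6,E_6/\Z_3\}$
\end{tabular}
\end{center}
\end{theorem}
\begin{proof}
The argument has four steps: a translation into lattices, the levels $k\ge2$, the level $k=1$, and existence. The facts on root systems and lattices which we use can be found in \cite{Bou} and \cite[Chapter 4]{CS}. We write $Q$ and $P$ for the root and weight lattices.

\bigskip
\centerline{1.}
\bigskip

By Proposition \ref{gerbes} and Theorem \ref{groups} we must find the lattices $\Lambda,\Lambda'$ between $Q^\vee$ and $P^\vee$ which admit a bilinear form $u$ on $\taaa$ such that
\begin{equation}\label{perfect}
u(x,x)=\tfrac k2|x|^2\ ,\qquad u:\Lambda'\times\Lambda\to\Z\ \text{ is a perfect pairing.}
\end{equation}
The groups are $K=G/Z$ and $K'=G/Z'$, where $Z:=\Lambda/Q^\vee$ and $Z':=\Lambda'/Q^\vee$. Transposing $u$ exchanges $\Lambda$ and $\Lambda'$.

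Write $u(x,y)=(Ux,y)$ and $c:=1-kU^{-1}$. The equation $U+U^t=k$ says that $c$ is orthogonal. So \eqref{perfect} amounts to an orthogonal map $c$ with
\begin{equation}\label{cayley}
(1-c)\Lambda^*=k\Lambda'\ .
\end{equation}
In particular $c$ has no non-zero fixed vector. We record four consequences.
\begin{enumerate}
\item[(a)] For a root $\alpha$ the vector $y_\alpha:=(1-c)\alpha/k$ lies in $\Lambda'\subseteq P^\vee$. Hence $j_\alpha:=(y_\alpha,\alpha)$ is an integer. We have $|y_\alpha|^2=2j_\alpha/k$ and $1\le j_\alpha\le2|\alpha|^2/k$, and the upper bound is attained only if $c\alpha=-\alpha$.
\item[(b)] The form $u$ induces a pairing $Z\times Z\to\R/\Z$ with diagonal $\frac k2|x|^2$ and left kernel $Z\cap Z'$. Indeed, $u(Q^\vee,\Lambda)$ and $(Q^\vee,\Lambda)$ are integral, and hence so is $u(\Lambda,Q^\vee)$. The same holds for the transposed form on $Z'$. Such pairings appear in \cite{KrS}.
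\item[(c)] In the simply laced case of rank $n$ we have $\det(1-c)=k^n|P/Q|/(|Z||Z'|)$.
\item[(d)] If $n\ge3$ and $c$ preserves all coordinate planes of an orthogonal basis, then $c$ is diagonal, and so $c=-1$.
\end{enumerate}
In the simply laced case, norms are constant modulo $2$ on each coset of $Q$ in $P$. The minimal norms of the non-zero cosets are
\begin{equation}\label{norms}
A_{m-1}:\ \tfrac{i(m-i)}m\ ,\qquad D_n:\ 1,\ \tfrac n4\ ,\qquad E_6:\ \tfrac43\ ,\qquad E_7:\ \tfrac32\ .
\end{equation}

\bigskip
\centerline{2.}
\bigskip

Let $k\ge2$. If there are two root lengths, then the short roots have norm at most $1$ and span $\taaa$. By (a) we get $k=2$ and $c=-1$. Thus $Q\subseteq\Lambda^*=\Lambda'\subseteq Q^*$. So $Q$ is integral, which happens only in type $B_n$. There $Q=Q^*$, and $K=K'=SO(2n+1)$.

Now let $K$ be simply laced. If $k\ge3$, then (a) gives $k\le4$ and $|y_\alpha|^2=2/k$. By \eqref{norms} the type is $A_2$ for $k=3$ and $A_1$ for $k=4$, and $y_\alpha$ generates $P/Q$. So $K'$ is adjoint, and by symmetry so is $K$.

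If $k=2$, then each root satisfies either $c\alpha=-\alpha$ or $|y_\alpha|^2=(y_\alpha,\alpha)=1$. Weights of norm $1$ exist only in the types $D_n$ with $n\ge3$, and for $n\neq4$ they are the vectors $\pm e_i$. In that case $c(e_i\pm e_j)$ lies in the span of $e_i$ and $e_j$, and (d) applies. So outside type $D_4$ we have $c=-1$, which means $K'=K^L$.

In type $D_4$ the pairings in (b) are alternating. Hence $Z\cap Z'$ has index $1$ or $4$ in each of $Z$ and $Z'$. So either $Z=Z'$ or $\{K,K'\}=\{Spin(8),PSO(8)\}$. The case $Z=Z'=0$ is excluded by (c), since $\det(1-c)\le16$. The remaining pairs are in the table.

\bigskip
\centerline{3.}
\bigskip

Let $k=1$. The types $G_2$, $F_4$ and $E_8$ have trivial centre. For $E_7$ the diagonal value $\frac34$ is impossible on $\Z_2$, so $Z=Z'=0$ by (b). For $E_6$ and $B_n$ the diagonal values $\frac23$ and $\frac12$ give $Z\cap Z'=0$. So one of the two groups is simply connected.

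In type $C_n$ with $n\ge3$ we use coordinates with $|e_i|^2=\frac12$. Then $P=\Z^n$, $Q^\vee=2\Z^n$ and $P^\vee=Q^\vee+\Z(1,\dots,1)$. The diagonal value in (b) is $\frac n4$. This gives $Z=Z'=0$ for $n=3$, and $Z=Z'$ for $n=4$. Let $n\ge5$ and $\alpha=e_i\pm e_j$. Then $c\alpha\in\alpha+P^\vee$ has norm $1$, so it cannot have $n-2$ odd coordinates. Hence $c\alpha=\pm e_i\pm e_j$, and $c=-1$ by (d). So $\Lambda'=2\Lambda^*\subseteq Q^\vee$, and by symmetry $Z=Z'=0$.

In the types $A$ and $D$ the vector $c\alpha\in P$ has norm $2$. By \eqref{norms} it is a root unless the type is $A_7$, $A_8$ or $D_8$. Apart from these cases $c$ is an automorphism of $R$.

Consider type $A_{m-1}$ with $m\neq8,9$, and put $d:=|Z|$, $d':=|Z'|$. Then $c=\pm w$ for a permutation $w$. If $c=w$, then $w$ is an $m$-cycle, and (c) gives $d=d'=1$. If $c=-w$, then all $r$ cycles of $w$ have odd length, and (c) gives $dd'=m/2^{r-1}$. The permutation $w$ preserves $\Lambda^*$, and its coinvariants have rank $r-1$. So $\Lambda^*/(1+w)\Lambda^*$ surjects onto $\Z_2^{r-1}$. This group equals $\Lambda^*/\Lambda'$, a subquotient of the cyclic group $P/Q$. Hence $r\le2$. Since $r\equiv m$ modulo $2$, we get $dd'=m/\gcd(m,2)$.

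For $m=8$ the diagonal values of generators of the subgroups of order $2,4,8$ are $1,\frac34,\frac7{16}$. By (b) only $\{d,d'\}=\{1,1\},\{1,4\},\{2,2\}$ are possible. For $m=9$ the values for the orders $3,9$ are $1,\frac49$. This leaves $\{1,1\},\{1,9\},\{3,3\}$.

In type $D_n$ with $n\ge5$ and $n\neq8$, the map $c$ is a signed permutation whose $r$ cycles are all negative. By (c) we have $|Z||Z'|=4/2^r\le2$. Moreover $\Lambda'\subseteq(1-c)P\subseteq\Z^n$, and likewise $\Lambda\subseteq\Z^n$. So one group is $Spin(2n)$, and the other is $Spin(2n)$ or $SO(2n)$.

In type $D_4$ all non-zero classes have diagonal value $\frac12$, so $Z\cap Z'=0$. All such pairs are in the table.

In type $D_8$ the vector class $v$ has diagonal value $\frac12$, and the spinor classes $\sigma_\pm$ have value $0$. So the kernel in (b) is $0$ for $Z=\langle v\rangle$, and it is $Z$ for $Z=\langle\sigma_\pm\rangle$. For $Z=P/Q$ we have $u(\sigma_+,\sigma_-)+u(\sigma_-,\sigma_+)=\frac12$, so the kernel is generated by one spinor class. Hence $\{Z,Z'\}$ is one of
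$$\{0,0\}\ ,\quad\{0,\langle v\rangle\}\ ,\quad\{\langle\sigma_\pm\rangle,\langle\sigma_\pm\rangle\}\ ,\quad\{\langle\sigma_\pm\rangle,P/Q\}\ .$$

\bigskip
\centerline{4.}
\bigskip

It remains to realize the entries of the table. The map $c=-1$ gives the two infinite families of level $2$.

Suppose that $\Lambda$ with the form $k(\ ,\ )$ is a simply laced root lattice. Write its Cartan matrix as $u+u^t$ with $u$ upper triangular. Then $u$ solves \eqref{perfect} with $\Lambda'=\Lambda$. This gives the self-dualities at levels $4$ and $3$, that of $PSO(8)$ at level $2$, and those of the simply connected groups, $PSp(4)$ and $Ss(16)$ at level $1$. In the last two cases the lattices are $D_4$ and $E_8$.

The signed cycle $c:e_1\mapsto e_2\mapsto\dots\mapsto e_n\mapsto-e_1$ satisfies $(1-c)\Z^n=Q^\vee$ in the types $B_n$ and $D_n$. This gives $\{SO(m),Spin(m)\}$.

In the types $D_4$ and $E_6$ there is an automorphism $w$ of $R$ with $1+w+w^2=0$. It is given by a cube root of unity in the Hurwitz order, and by the fourth power of a Coxeter element, respectively. For $c=-w$ the map $1-c=-w^2$ is an automorphism of $R$. So every $Z$ has a partner $Z'$ with $|Z||Z'|=|P/Q|$.

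In type $A_{m-1}$ we take $c=-w$, where $w$ is a cycle of odd length $m$ or $m-1$. If $m$ is odd, then $\det(1+w)=1$, so $\Lambda'=\Lambda^*$ and $dd'=m$. Let $m$ be even and let $d$ divide $m/2$. Then $\Lambda':=(1+w)\Lambda^*$ has index $2$ in $\Lambda^*$. Since $w$ acts trivially on $\Lambda^*/Q\cong\Z_{m/d}$, the image of $\Lambda'$ in this group has index $2$ as well. Hence $Q\subseteq\Lambda'$ and $dd'=m/2$.

Finally let $\Lambda$ be the lattice $E_8$, which belongs to $Ss(16)$. Orient the Dynkin diagram of $E_8$ so that each vertex is a source or a sink, and choose two sinks $j,j'$. In the basis of simple roots define $u$ by $u_{ii}=1$, by $u_{il}=-1$ for each arrow $i\to l$, and by $u_{jj'}=-u_{j'j}=1$, all other entries being zero. Then $u(x,x)=\frac12|x|^2$. The matrix is block triangular with determinant $2$. So
$$\Lambda':=\{y\mid u(y,\Lambda)\subseteq\Z\}$$
contains $\Lambda$ with index $2$. For $y\in\Lambda'\setminus\Lambda$ we have $|y|^2=u(y,2y)\in\Z$. The class of $2y$ in $\Lambda/2\Lambda$ is therefore represented by a vector of norm $4$. These vectors form one orbit under the Weyl group of $E_8$. After applying an element of this group we get $\Lambda'=\Lambda+\Z e_1$, the weight lattice of $D_8$. This gives $\{Ss(16),PSO(16)\}$.
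\end{proof}

\begin{rem}
By the table, $Sp(n)\times SO(2n+1)$ is self-dual. It is also abstractly isomorphic to its Langlands dual. So for non-simple groups it matters that the embedding of $\hat T$ is fixed in Theorem \ref{lang}.
\end{rem}

\section{A duality between curved tori}\label{scurved}

By Theorem \ref{main} every natural dual is invariant. It is tempting to conjecture that even an individual duality forces invariance, so that this requirement could be dropped from Definition \ref{dual}. This is false already for $B$ a point.

In that case (D2) is the condition for a target space duality or a topological defect studied in \cite{Alv}, \cite{KaS}. Local solutions without transitive isometries are known from Poisson--Lie duality \cite{KlS}. The following solution lives on compact tori and refines a topological $T$-duality triple.

\begin{theorem}\label{curved}
There are non-flat Riemannian metrics $g$ and $\hat g$ on two-tori $E$ and $\hat E$, and a connection on the Poincar\'e bundle over $E\times\hat E$, whose curvature $\rho$ satisfies (D2). Thus $(E,g,\cI_0)$ and $(\hat E,\hat g,\cI_0)$ satisfy Definition \ref{dual} if invariance is dropped and (D1) is imposed in cohomology.
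\end{theorem}
\begin{proof}
Let $\mathrm{sn}$ be the Jacobi function of modulus $0<\kappa<1$, with real period $4\varpi$. We take $x,\hat x\in\R/4\varpi\Z$ and $y,\hat y\in\R/l\Z$, where $l$ will be fixed below. Put
$$r(x):=\frac{1-\kappa\,\mathrm{sn}^2x}{1+\kappa\,\mathrm{sn}^2x}\ ,\qquad g:=dx^2+r(x)^2dy^2\ ,\qquad\hat g:=d\hat x^2+r(\hat x)^{-2}d\hat y^2\ .$$
These metrics are not flat, since $r$ is periodic and not constant. Define $\varphi$ and $\psi$ by $\tanh\varphi=\sqrt\kappa\,\mathrm{sn}(\hat x+x)$ and $\tanh\psi=\sqrt\kappa\,\mathrm{sn}(\hat x-x)$. With $\delta:=\varphi-\psi$ and $\sigma:=\varphi+\psi$ we put
$$w:=\frac{\cosh\delta}{\cosh\sigma}\ ,\qquad v:=\cosh\delta\tanh\sigma\ ,\qquad b:=\sinh\delta\ .$$
Then $w^2+v^2=1+b^2$. The addition formula
$$\mathrm{sn}(\hat x+x)\,\mathrm{sn}(\hat x-x)=\frac{\mathrm{sn}^2\hat x-\mathrm{sn}^2x}{1-\kappa^2\,\mathrm{sn}^2\hat x\ \mathrm{sn}^2x}$$
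gives
$$w=\frac{1-\tanh\varphi\tanh\psi}{1+\tanh\varphi\tanh\psi}=\frac{r(\hat x)}{r(x)}\ .$$
We define
$$\rho:=w\,dx\wedge d\hat x+dy\wedge d\hat y+r(x)(b\,dx+v\,d\hat x)\wedge dy+r(\hat x)^{-1}(v\,dx+b\,d\hat x)\wedge d\hat y\ .$$
In the orthonormal coframes $(dx,r(x)dy)$ and $(d\hat x,r(\hat x)^{-1}d\hat y)$ we get
$$S=\begin{pmatrix}1+bJ&w+vJ\\-(w-vJ)&-(1-bJ)\end{pmatrix},\qquad J:=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
This matrix has rank $2$ because $w^2+v^2=1+b^2$.

The form $\rho$ is closed if and only if
$$\partial_{\hat x}b-\partial_xv=-v\,\partial_x\log w\ ,\qquad\partial_xb-\partial_{\hat x}v=-v\,\partial_{\hat x}\log w\ .$$
The operator $\partial_{\hat x}+\partial_x$ kills $\psi$, and $\partial_{\hat x}-\partial_x$ kills $\varphi$. So the sum and the difference of these equations follow from the identities
\begin{align*}
\partial_\varphi(v-b)&=v(\tanh\delta-\tanh\sigma)=v\,\partial_\varphi\log w\ ,\\
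\partial_\psi(v+b)&=-v(\tanh\delta+\tanh\sigma)=v\,\partial_\psi\log w\ .
\end{align*}

The translation $x\mapsto x+2\varpi$ fixes $r$ and $w$ and changes the signs of $v$ and $b$. Hence $\rho$ is cohomologous to $w\,dx\wedge d\hat x+dy\wedge d\hat y$. We choose $l^2:=\iint w\,dx\,d\hat x$ and divide $g$, $\hat g$ and $\rho$ by $l^2$. Then $\rho$ represents the Chern class of the Poincar\'e bundle, so it is the curvature of a connection on this bundle.
\end{proof}

These metrics still admit a circle of isometries. We do not classify the dualities with non-invariant $\rho$.

\section{Conventions}

\begin{enumerate}
\item We write $S^1=\R/\Z$, so that curvature forms have integral periods.
\item Two-forms are regarded as bilinear forms, with $\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$.
\item The matrix of a bilinear form is defined by $u(Y,X)=Y^tuX$. For vector-valued one-forms and a matrix $m$, the symbol $A^tm\hat A$ denotes the bilinear form $(Y,X)\mapsto A(Y)^tm\hat A(X)$.
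\item The norm of a lattice vector is its squared length.
\item The group $Sp(n)$ has rank $n$, and $Ss(16)$ is the half-spin quotient of $Spin(16)$. As a group, $E_6$ is simply connected.
\end{enumerate}

\begin{thebibliography}{BSST}
\bibitem[Alv]{Alv} O. Alvarez, Target space duality I: general theory, \emph{Nucl. Phys. B} 584 (2000).
\bibitem[Bar]{Bar} D. Baraglia, Topological T-duality for torus bundles with monodromy, arXiv:1201.1731.
\bibitem[BHM]{BHM} D. Belov, C. Hull and R. Minasian, T-duality, gerbes and loop spaces, arXiv:0710.5151.
\bibitem[Bou]{Bou} N. Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.
\bibitem[Bry]{Bry} J.-L. Brylinski, \emph{Loop spaces, characteristic classes and geometric quantization}, Birkh\"auser, 1993.
\bibitem[BN]{BN} U. Bunke and T. Nikolaus, T-duality via gerby geometry and reductions, arXiv:1305.6050.
\bibitem[BRS]{BRS} U. Bunke, P. Rumpf and T. Schick, The topology of T-duality for $T^n$-bundles, \emph{Rev. Math. Phys.} 18 (2006).
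\bibitem[BSST]{BSST} U. Bunke, T. Schick, M. Spitzweck and A. Thom, Duality for topological abelian group stacks and T-duality, arXiv:math/0701428.
\bibitem[Bus]{Bus} T. Buscher, A symmetry of the string background field equations, \emph{Phys. Lett. B} 194 (1987).
\bibitem[CG]{CG} G. Cavalcanti and M. Gualtieri, Generalized complex geometry and T-duality, arXiv:1106.1747.
\bibitem[ChS]{ChS} J. Cheeger and J. Simons, Differential characters and geometric invariants, in \emph{Lecture Notes in Math.} 1167, Springer, 1985.
\bibitem[CS]{CS} J. Conway and N. Sloane, \emph{Sphere packings, lattices and groups}, Springer, 1999.
\bibitem[Dae]{Dae} C. Daenzer, Geometric T-dualization, arXiv:1310.3184.
\bibitem[DvE]{DvE} C. Daenzer and E. van Erp, T-duality for Langlands dual groups, arXiv:1211.0763.
\bibitem[Gab]{Gab} M. Gaberdiel, Abelian duality in WZW models, arXiv:hep-th/9601016.
\bibitem[GR]{GR} K. Gaw\c{e}dzki and N. Reis, Basic gerbe over non-simply connected compact groups, \emph{J. Geom. Phys.} 50 (2004).
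\bibitem[KV]{KV} A. Kahle and A. Valentino, T-duality and differential K-theory, \emph{Commun. Contemp. Math.} 16 (2014).
\bibitem[KaS]{KaS} A. Kapustin and K. Setter, Geometry of topological defects of two-dimensional sigma models, arXiv:1009.5999.
\bibitem[KiS]{KiS} H. Kim and C. Saemann, T-duality as correspondences of categorified principal bundles with adjusted connections, arXiv:2303.16162.
\bibitem[KlS]{KlS} C. Klim\v{c}\'{\i}k and P. \v{S}evera, Dual non-abelian duality and the Drinfeld double, \emph{Phys. Lett. B} 351 (1995).
\bibitem[KrS]{KrS} M. Kreuzer and A. N. Schellekens, Simple currents versus orbifolds with discrete torsion: a complete classification, \emph{Nucl. Phys. B} 411 (1994).
\bibitem[MR1]{MR1} V. Mathai and J. Rosenberg, T-duality for torus bundles with H-fluxes via noncommutative topology, II, arXiv:hep-th/0508084.
\bibitem[MR2]{MR2} V. Mathai and J. Rosenberg, Group dualities, T-dualities, and twisted K-theory, arXiv:1603.00969.
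\bibitem[NS]{NS} T. Nikolaus and C. Schweigert, Equivariance in higher geometry, \emph{Adv. Math.} 226 (2011).
\bibitem[NW]{NW} T. Nikolaus and K. Waldorf, Higher geometry for non-geometric T-duals, arXiv:1804.00677.
\bibitem[Wal]{Wal} K. Waldorf, Geometric T-duality: Buscher rules in general topology, arXiv:2207.11799.
\end{thebibliography}

\end{document}
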